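\documentclass{amsart}
\usepackage[british]{babel}
\usepackage{amssymb}
\usepackage{mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{letterthm}{Theorem}
\renewcommand{\theletterthm}{\Alph{letterthm}}
\newtheorem{lettercor}[letterthm]{Corollary}
\newtheorem{letterprop}[letterthm]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\Pres}[2]{\langle#1\mid#2\rangle}
\newcommand{\PP}{\mathscr{P}}
\newcommand{\RR}{\mathscr{R}}
\newcommand{\FP}{\mathrm{FP}}
\newcommand{\U}{\mathrm{U}}
\DeclareMathOperator{\defic}{def}

\begin{document}
\title[Limits of presentations of subgroups of Artin groups]{Limits of
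presentations of subgroups of right-angled Artin groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\pi:G\to\Z$ be the height function on the right-angled Artin group of a
connected flag complex $\Sigma$. Bridson and Tweedale conjectured that the
deficiency of $\Gamma_n=\pi^{-1}(n\Z)$ tends to infinity unless $\Sigma$ is
simply connected. Assuming that $\pi_1(\Sigma)$ has a non-trivial finite
quotient, we prove that the deficiency tends to infinity along every sequence
of presentations that converges to a presentation of $H=\ker\pi$. The main step
is a stable form of the failure of the Eilenberg--Ganea conjecture: if such an
$H$ is of type $\FP_2$, then all of its classifying spaces have infinitely many
$3$-cells. It follows that there is a homologically finite $D(2)$ complex that
no finite number of $2$-spheres can stabilize to a $2$-complex. We also show
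that the Bridson--Tweedale conjecture is false for group rings, even for
convergent sequences, and explain what stands in the way of a proof of the full
conjecture for groups.
\end{abstract}
\maketitle

\section{Introduction}
\noindent The question of how far homology determines the two-dimensional
homotopy theory of a group has recently received several negative answers.
OpenAI has announced a finitely generated counterexample to the
Eilenberg--Ganea conjecture~\cite{OEG} and a counterexample to Wall's $D(2)$
problem~\cite{OD2}. L.~Bartholdi, M.~Bridson, R.~Mikhailov and
J.~Nicholson~\cite{BBMN} have exhibited virtually free groups with a relation
gap, and S.~Ivanov~\cite{Ivanov} has found further examples using a different
obstruction. Each of these results says that a presentation cannot be exactly
as economical as homology would permit. One would like to know how many further
relations are needed.

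Subgroups of right-angled Artin groups are a natural place to ask this. Let
$\Sigma$ be a finite connected flag complex, $G$ the associated right-angled
Artin group, and $\pi:G\to\Z$ the map sending each standard generator to $1$.
M.~Bestvina and N.~Brady~\cite{BB} proved that $H=\ker\pi$ is of type $\FP_2$
precisely when $\Sigma$ is $1$-acyclic, and finitely presented precisely when
$\Sigma$ is simply connected. Bridson and M.~Tweedale~\cite{BT} looked for a
trace of this discrepancy in the finitely presented groups
$\Gamma_n=\pi^{-1}(n\Z)$. They conjectured \cite[Conjecture~6.1]{BT} that if
$\Sigma$ is not simply connected then $\defic(\Gamma_n)\to\infty$, where
deficiency means relations minus generators. They proved this when
$H_1(\Sigma)\ne0$. In the remaining case they showed that the abelianized
deficiency is bounded, so that relation modules are of no help.

The groups $\Gamma_n$ approximate $H$, and in~\cite[\S7.5]{BT} a presentation
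of $H$ is obtained from presentations of the $\Gamma_n$ by letting $n$ become
infinite. We shall say that finite presentations $\PP_n$ of the $\Gamma_n$
\emph{converge} to a presentation $\PP$ of $H$ if each generator and each
relator of $\PP$ appears in $\PP_n$ for all large $n$. The presentation $\PP$
may have infinitely many generators, and nothing is assumed about the other
generators and relators of $\PP_n$. Our first result establishes the conjecture
for such sequences.

\begin{letterthm}[Theorem~\ref{th:converge}]\label{lth:converge}
Suppose that $\pi_1(\Sigma)$ has a non-trivial finite quotient. If finite
presentations $\PP_n$ of the groups $\Gamma_n$ converge to a presentation of
$H$, then $\defic(\PP_n)\to\infty$.
\end{letterthm}

We deduce this from a theorem about $H$ itself, which one can regard as the
case $n=\infty$ of the conjecture.

\begin{letterthm}[Theorem~\ref{th:excess}]\label{lth:excess}
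Suppose that $\pi_1(\Sigma)$ is perfect and has a non-trivial finite quotient.
If $L$ is any $2$-complex, finite or infinite, with fundamental group $H$, then
$\pi_2(L)$ is not finitely generated as a $\Z H$-module. In particular, every
$\mathrm{K}(H,1)$ has infinitely many $3$-cells.
\end{letterthm}

J.~Cohen proved that a finite $D(2)$ complex becomes homotopy equivalent to a
$2$-complex once finitely many $2$-spheres have been wedged on
(see~\cite{Cohen} and~\cite[Lemma~2.1]{Hambleton}). Homological finiteness is
not enough for this.

\begin{lettercor}[Corollary~\ref{cor:stable}]
Let $\Sigma$ be a flag triangulation of a spine of the Poincar\'e homology
sphere. Then $\Z$ has a resolution of length~$2$ by finitely generated free
$\Z H$-modules, but for no integer $s\ge0$ is
$\mathrm{K}(H,1)\vee\bigvee_sS^2$ homotopy equivalent to a $2$-complex.
\end{lettercor}

The case $s=0$ asserts the failure of the Eilenberg--Ganea conjecture, and
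\cite{OEG} is the closest earlier work. As we recall it, the example there is
also a Bestvina--Brady kernel, and is treated by playing almost trivial unitary
labellings with non-trivial holonomy against a degree argument. We claim no
credit for that strategy. The degree method is due to M.~Gerstenhaber and
O.~Rothaus~\cite{GR}, and was combined with covering spaces by M.~Nitsche and
A.~Thom~\cite{NT}. The additional difficulty here is the presence of an
arbitrary finite number of dependent relators. These make the system of
equations singular, so that neither~\cite{GR} nor its extension to arbitrary
groups~\cite{ONS} applies. We replace the dependent relators by their
linearizations and take the degree on a region where the two sets of equations
are equivalent.

An essentially non-linear argument is unavoidable, because the conjecture fails
for group rings. Write $d(A)$ for the least number of generators of a
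group~$A$.

\begin{letterthm}[Theorem~\ref{th:ring}]\label{lth:ring}
The least number of relations in a finite ring presentation of $\Z\Gamma_n$ is
$n\,d(H_1(\Sigma))+O(1)$. If $\Sigma$ is $1$-acyclic, then the rings
$\Z\Gamma_n$ also have presentations of constant deficiency that converge to a
presentation of $\Z H$.
\end{letterthm}

We have not proved the Bridson--Tweedale conjecture in full, and
Theorem~\ref{lth:converge} does not give a relation gap for any individual
$\Gamma_n$. Our last result indicates the cost of dropping the convergence
hypothesis. The \emph{killing number} $w(A)$ is the least number of elements
whose normal closure is $A$.

\begin{letterprop}[Proposition~\ref{prop:kill}]\label{lth:kill}
If $Q=\pi_1(\Sigma)$ and $Q^{*k}$ is the free product of $k$ copies of $Q$,
then $\defic(\Gamma_n)\le w(Q^{*(n-1)})+O(1)$.
\end{letterprop}

The paper is arranged as follows. In \S\ref{sec:BB} we recall what we need
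about $G$ and $H$. In \S\ref{sec:pres} we introduce presentations of finite
excess and put them into a normal form. The next two sections pull in opposite
directions: in \S\ref{sec:construct} we construct small connections on $H$ that
are locally but not globally flat, and in \S\ref{sec:extend} we prove that
finite excess forbids these. Theorems~\ref{lth:converge} and~\ref{lth:excess}
follow in \S\ref{sec:apps}. Theorem~\ref{lth:ring} and
Proposition~\ref{lth:kill} are proved in \S\ref{sec:limits}.

\section{Bestvina--Brady kernels}\label{sec:BB}
\subsection{The ambient group}
Let $\Sigma$ be a finite connected flag complex with $N$ vertices. The group
$G$ is generated by these vertices, subject to the relations that adjacent
vertices commute. It is linear~\cite{Humphries}, and hence residually finite.
It is also bi-orderable~\cite{DT}, so by the Mal'cev--Neumann theorem $\Z G$
embeds in a division ring $\mathcal D$.

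The standard Eilenberg--Mac~Lane space $K$ for $G$ has one vertex and an
$(i+1)$-cube for each $i$-simplex of $\Sigma$. Its universal cover
$\widetilde K$ is a $\mathrm{CAT}(0)$ cube complex with vertex set
$G$~\cite{CD}. The link of a vertex has two vertices $v^{\pm}$ for each vertex
$v$ of $\Sigma$, and forgetting the signs defines a simplicial map from the
link to $\Sigma$ that is injective on each simplex.

\subsection{The kernel}
\begin{theorem}[Bestvina--Brady~\cite{BB}]\label{th:BB}
The group $H$ is of type $\FP_2$ if and only if $H_1(\Sigma)=0$. If $\Sigma$ is
acyclic and $2$-dimensional, then $H$ acts freely and cocompactly on an acyclic
$2$-complex.
\end{theorem}

Let $X$ consist of a letter $x_{uv}$ for each directed edge $(u,v)$ of
$\Sigma$, representing $u^{-1}v\in H$. For an edge path
$\gamma=(v_0,\dots,v_l)$ and $j\in\Z$, put
\[
\gamma^{[j]}=x_{v_0v_1}^jx_{v_1v_2}^j\cdots x_{v_{l-1}v_l}^j.
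\]
This word represents $v_0^{-j}v_l^j$.

\begin{theorem}[Dicks--Leary~\cite{DL}]\label{th:DL}
The group $H$ is presented by the generators $X$ and the relators
$\gamma^{[j]}$, where $\gamma$ is a closed edge path and $j\in\Z$.
\end{theorem}

\subsection{The cyclic covers}
The group $\Gamma_n$ is generated by $N$ elements, namely the $n$th power of a
vertex and one $x_{uv}$ for each edge of a maximal tree in $\Sigma$. We write
$b_i(\,\cdot\,;k)$ for Betti numbers over a field $k$.

\begin{lemma}\label{lem:b2}
$b_2(\Gamma_n;k)\ge n\,b_1(\Sigma;k)$.
\end{lemma}
\begin{proof}
The $(i+1)$-chains of the cover of $K$ corresponding to $\Gamma_n$ are
$C_i(\Sigma;k)\otimes k[\Z/n]$, with boundary map $\partial\otimes(\tau-1)$,
where $\tau$ generates $\Z/n$. So the $2$-cycles include
$Z_1(\Sigma;k)\otimes k[\Z/n]$, while the $2$-boundaries lie in
$B_1(\Sigma;k)\otimes k[\Z/n]$.
\end{proof}

\section{Presentations of finite excess}\label{sec:pres}
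\noindent A presentation $\PP=\Pres{Y}{\RR}$ of a group $\Gamma$ is understood
to include the map $F(Y)\to\Gamma$ from the free group. The elements of the
kernel $R$ of this map are the \emph{relations}. If $\PP$ is finite then
$\defic(\PP)=\abs{\RR}-\abs{Y}$, and $\defic(\Gamma)$ is the least deficiency
of a finite presentation of $\Gamma$. We write $\Lambda^{(I)}$ for the free
left module on a set $I$ over a ring $\Lambda$.

\subsection{Excess and convergence}
The second homotopy module $\pi_2(\PP)$ of the presentation complex is the
kernel of the natural surjection $\Z\Gamma^{(\RR)}\to R_{\mathrm{ab}}$.
Equivalently, it is the kernel of the Fox matrix
$\Z\Gamma^{(\RR)}\to\Z\Gamma^{(Y)}$.

\begin{definition}
The presentation $\PP$ has \emph{finite excess} if
$\pi_2(\PP)\subset\Z\Gamma^{(S)}$ for some finite set $S\subset\RR$.
\end{definition}

This is certainly the case if $\pi_2(\PP)$ is finitely generated.

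\begin{definition}
Let $\PP_n$ be a finite presentation of $\Gamma_n$, for $n$ in some infinite
set. The $\PP_n$ \emph{converge} to the presentation $\Pres{Y}{\RR}$ of $H$ if
each $y\in Y$ is, for all large $n$, a generator of $\PP_n$ representing the
same element of $G$, and each $r\in\RR$ is, for all large $n$, a relator of
$\PP_n$.
\end{definition}

\begin{lemma}\label{lem:limit}
If presentations $\PP_n$ with $\defic(\PP_n)\le c$ converge to $\PP$, then
$\PP$ has finite excess.
\end{lemma}
\begin{proof}
Let $h_i$ be the dimension of the $i$th homology of the complex of $\PP_n$ with
coefficients in $\mathcal D$. Then $h_1\le d(\Gamma_n)\le N$ and
$h_0-h_1+h_2=1+\defic(\PP_n)$, so $h_2\le1+c+N$.

Any finitely many rows of the Fox matrix of $\PP$, viewed over $\Z G$, are rows
of the Fox matrix of some $\PP_n$. The kernel of the Fox matrix of $\PP$ on
$\mathcal D^{(\RR)}$ therefore has dimension at most $1+c+N$. So it lies in
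$\mathcal D^{(S)}$ for some finite $S$, and it contains $\pi_2(\PP)$.
\end{proof}

\subsection{A normal form}\label{sec:normal}
Let $\Gamma$ be a group with a finite generating set $X$, and put
$\Lambda=\Z\Gamma$. Let $Z$ be a set of further letters, all representing
$1\in\Gamma$. Each relation $r$ over $X\sqcup Z$ can be written in the free
group as
\begin{equation}\label{eq:collect}
r=\Big(\prod_{i=1}^k u_iz_i^{e_i}u_i^{-1}\Big)\,r_X,
\qquad u_i\in F(X),\quad z_i\in Z,\quad e_i=\pm1,
\end{equation}
where $r_X$ is the relation obtained by deleting the letters of $Z$. Put
$\partial r=\sum e_iu_i\cdot z_i\in\Lambda^{(Z)}$.

The Cayley graph for $X\sqcup Z$ is the Cayley graph for $X$ with loops
attached, and the relation module is its first homology. Thus the relation
module is $M\oplus\Lambda^{(Z)}$, where $M$ is the relation module for $X$, and
$\partial$ is the second projection.

\begin{lemma}\label{lem:normal}
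Suppose that $\Gamma$ is of type $\FP_2$ and has a presentation of finite
excess. Then it has a presentation $\Pres{X\sqcup Z}{S\sqcup T}$ in which the
letters of $Z$ represent $1$, the set $S$ is finite, and
\begin{equation}\label{eq:split}
\Lambda^{(Z)}=P\oplus P',
\end{equation}
where $P$ is generated by $\partial S$ and $P'$ is free with basis
$(\partial t)_{t\in T}$.
\end{lemma}
\begin{proof}
Adjoin the letters of $X$ to the given presentation, each with a relator that
defines it. Then change basis in the free group, multiplying each old generator
by a word in $X$ so that it represents $1$. Neither step alters $\pi_2$, so we
obtain a presentation $\Pres{X\sqcup Z}{\RR}$ of finite excess.

The map $J:\Lambda^{(\RR)}\to\Lambda^{(Z)}$ induced by $\partial$ is onto, and
$\ker J/\pi_2\cong M$. Since $\Gamma$ is of type $\FP_2$, the module $M$ is
finitely generated. Hence $\ker J\subset\Lambda^{(S)}$ for some finite
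$S\subset\RR$. With $T=\RR\smallsetminus S$, the map $J$ induces an isomorphism
from $(\Lambda^{(S)}/\ker J)\oplus\Lambda^{(T)}$ to $\Lambda^{(Z)}$.
\end{proof}

\section{Constructing small connections}\label{sec:construct}
\subsection{Connections}
Let $Y$ be an alphabet with a map to a group $\Gamma$, and let $\Omega$ be a
quotient group of $\Gamma$. A \emph{connection} on $\Omega$ over $Y$ is a
function $\alpha:\Omega\times Y\to\U(m)$, for some $m\ge1$. It extends uniquely
to $\Omega\times F(Y)$ by the rule
$\alpha(\omega,uv)=\alpha(\omega,u)\,\alpha(\omega u,v)$. Using the operator
norm, set
\[
\abs{u}_\alpha=\sup_{\omega\in\Omega}\norm{\alpha(\omega,u)-1}.
\]
Then $\abs{uv}_\alpha\le\abs{u}_\alpha+\abs{v}_\alpha$ and
$\abs{u^{-1}}_\alpha=\abs{u}_\alpha$, and if $r$ is a relation then
$\abs{uru^{-1}}_\alpha=\abs{r}_\alpha$. We say that $\alpha$ is \emph{flat} on
a relation $r$ if $\abs{r}_\alpha=0$. A connection that is flat on a set of
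relations is flat on its normal closure. If $X\subset Y$ is our chosen finite
generating set, we call $\alpha$ \emph{$\varepsilon$-small} if
$\abs{x}_\alpha\le\varepsilon$ for all $x\in X$.

\subsection{A motivating example}
Suppose that $\Sigma$ is a circle, and identify its double cover with $\U(1)$.
Given two nearby points of $\Sigma$, lift them to nearby points $p$ and $p'$
and record $p^{-1}p'$. This is close to $1$. The product of these labels is $1$
around a short closed chain of points, but $-1$ around a chain that goes once
round $\Sigma$. We shall do the same for an arbitrary finite cover, and then
transfer the labels to $H$ by looking at a distant level set of $\pi$ from the
identity vertex of $\widetilde K$.

\subsection{The main construction}
\begin{lemma}\label{lem:frame}
Let $\hat\Sigma\to\Sigma$ be a regular cover with finite deck group $\Delta$.
There are a faithful representation $\sigma:\Delta\to\U(m)$ and a continuous
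map $\varphi:\hat\Sigma\to\U(m)$ such that $\varphi(gp)=\sigma(g)\varphi(p)$
for all $g\in\Delta$ and $p\in\hat\Sigma$.
\end{lemma}
\begin{proof}
The Hermitian bundle $E=\hat\Sigma\times_\Delta\C[\Delta]$ becomes trivial on
$\hat\Sigma$. Rational cohomology injects under pull-back to a finite cover, so
the Chern character of $E$ equals its rank. Hence $E$ defines a torsion element
of the reduced $K$-theory of $\Sigma$, and $E^{\oplus k}\oplus\C^l$ is trivial
for some $k\ge1$ and $l\ge0$. This bundle is associated to the representation
$\sigma=\C[\Delta]^{\oplus k}\oplus\C^l$, and an orthonormal frame for it is a
map $\varphi$ as required.
\end{proof}

Give $\Sigma$ the path metric in which each simplex is spherical with edges of
length $\pi/2$, and fix a base vertex $a$.

\begin{lemma}\label{lem:radial}
There are maps $f_n:H\to\Sigma$ and numbers $\theta_n\to0$ with the following
properties.
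\begin{enumerate}
\item $d(f_n(h),f_n(hx))\le\theta_n$ for all $h\in H$ and $x\in X$.
\item If $\gamma$ is an edge loop at $a$, then $f_n$ sends the successive
prefixes of $\gamma^{[n]}$ to successive points along $\gamma$, which divide it
into arcs of length at most $\theta_n$.
\end{enumerate}
\end{lemma}
\begin{proof}
We may take $n>\sqrt N$. The geodesic in $\widetilde K$ from $1$ to $a^nh$ has
an initial direction in the link of $1$. Let $f_n(h)$ be the image of this
direction in $\Sigma$.

The height function extends affinely over the cubes to a $\sqrt N$-Lipschitz
function on $\widetilde K$. So $a^nh$ and $a^nhx$ are at distance at least
$n/\sqrt N$ from $1$, and at most $2$ from each other. The comparison angle at
$1$ is thus at most $\theta_n=\pi\sqrt N/n$. By the $\mathrm{CAT}(0)$
inequality the same bound holds for the angle between the two geodesics. This
angle, being less than $\pi$, is the distance between their directions in the
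link \cite[I.7 and II.1]{BH}. The map from the link to $\Sigma$ does not
increase distances, and (1) follows.

Let $\gamma=(v_0,\dots,v_l)$. As $h$ runs over the prefixes of $\gamma^{[n]}$,
the element $a^nh$ runs over the $v_i^{n-j}v_{i+1}^j$ with $0\le j\le n$. The
subgroup $\langle v_i,v_{i+1}\rangle$ spans a convex Euclidean plane in
$\widetilde K$. So as $j$ increases, the direction moves monotonically along
the edge from $v_i^+$ to $v_{i+1}^+$, in steps of at most $\theta_n$.
\end{proof}

\begin{proposition}\label{prop:small}
Suppose that $\pi_1(\Sigma)$ has a non-trivial finite quotient. For each
$\varepsilon>0$ and each finite set $B$ of relations of $H$ over $X$, there is
an $\varepsilon$-small connection on $H$ over $X$ that is flat on $B$ but not
on every relation.
\end{proposition}
\begin{proof}
Apply Lemma~\ref{lem:frame} to a connected regular cover $\hat\Sigma$ with
finite deck group $\Delta\ne1$. Choose $\delta>0$ so that $d(p,gp)>2\delta$
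whenever $g\ne1$, and $\norm{\varphi(p)-\varphi(p')}\le\varepsilon$ whenever
$d(p,p')\le\delta$. Let $\lambda\ge1$ bound the lengths of the words in $B$,
and choose $n$ with $\lambda\theta_n\le\delta$.

Given $h$ and $x$, lift $f_n(h)$ and $f_n(hx)$ to points $p,p'\in\hat\Sigma$
with $d(p,p')\le\theta_n$. This pair is unique up to the action of $\Delta$, so
\[
\beta(h,x)=\varphi(p)^{-1}\varphi(p')
\]
is a well-defined $\varepsilon$-small connection.

Now let $r$ be a relation of length $k$. Lifting step by step the images of the
vertices on the path labelled $r$ from $h$, we obtain points $p_0,\dots,p_k$
with $p_k=gp_0$ for some $g\in\Delta$. The product of the labels telescopes:
\[
\beta(h,r)=\varphi(p_0)^{-1}\sigma(g)\varphi(p_0).
\]
If $r\in B$ then $d(p_0,p_k)\le\delta$, so $g=1$. On the other hand, take $h=1$
and $r=\gamma^{[n]}$, where $\gamma$ is an edge loop at $a$ that does not lift
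to a loop in $\hat\Sigma$. The points $p_i$ then follow a lift of $\gamma$, so
$g\ne1$ and $\beta(1,r)\ne1$.
\end{proof}

\section{Extending small connections}\label{sec:extend}
\noindent This section makes no reference to Artin groups. Its purpose is to
prove the following.

\begin{theorem}\label{th:rigid}
Let $\Gamma$ be a residually finite group of type $\FP_2$ with a finite
generating set $X$, and suppose that $\Gamma$ has a presentation of finite
excess. Then there are $\varepsilon>0$ and a finite set $B$ of relations over
$X$ such that every $\varepsilon$-small connection on $\Gamma$ over $X$ that is
flat on $B$ is flat on all relations.
\end{theorem}

Fix a presentation $\Pres{X\sqcup Z}{S\sqcup T}$ as in Lemma~\ref{lem:normal}.
We shall extend the given connection over $Z$ so that it becomes flat on $S$
and on any prescribed finite part of $T$.

\subsection{A local argument: linearizing the dependent relators}
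For $g\in\U(m)$, put $\ell(g)=\frac12(g-g^{-1})\in\mathfrak u(m)$. Since
$g-1-\ell(g)=-\frac12(g-1)^*(g-1)$, we have
$\norm{g-1-\ell(g)}\le\frac12\norm{g-1}^2$.

The abelian group $\Z\Omega\otimes_\Lambda\Lambda^{(Z)}$ is free on
$\Omega\times Z$. A connection $\alpha$ on $\Omega$ over $X\sqcup Z$ therefore
determines a homomorphism
\[
L_\alpha:\Z\Omega\otimes_\Lambda\Lambda^{(Z)}\to\mathfrak u(m),\qquad
L_\alpha(\omega\otimes z)=\ell(\alpha(\omega,z)).
\]

\begin{lemma}\label{lem:linear}
For each relation $r$ there is a constant $C_r$ with the following property. If
$\alpha$ is $\varepsilon$-small and $\abs{z}_\alpha\le\mu$ for every letter
$z\in Z$ occurring in $r$, then for all $\omega$,
\[
\norm{\alpha(\omega,r)-1-L_\alpha(\omega\otimes\partial r)}
\le\abs{r_X}_\alpha+C_r(\varepsilon+\mu)\mu.
\]
\end{lemma}
\begin{proof}
Write $r$ as in~\eqref{eq:collect}. Put $y_i=\alpha(\omega u_i,z_i)$,
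$h_i=\alpha(\omega,u_i)$ and $g_i=h_iy_i^{e_i}h_i^{-1}$, so that
$\alpha(\omega,r)=g_1\cdots g_k\,\alpha(\omega,r_X)$ and
$L_\alpha(\omega\otimes\partial r)=\sum e_i\ell(y_i)$. Omitting the factor
$\alpha(\omega,r_X)$ costs at most $\abs{r_X}_\alpha$. The remaining errors are
\begin{align*}
\Big\lVert g_1\cdots g_k-1-\sum(g_i-1)\Big\rVert&\le k^2\mu^2,\\
\norm{g_i-y_i^{e_i}}&\le2\norm{h_i-1}\mu,\\
\norm{y_i^{e_i}-1-e_i\ell(y_i)}&\le\mu^2/2,
\end{align*}
and $\norm{h_i-1}$ is at most $\varepsilon$ times the length of $u_i$.
\end{proof}

We now make finitely many choices, once and for all. Let $A\subset Z$ be the
set of letters of $Z$ that occur in $S$, so that $P\subset\Lambda^{(A)}$.
By~\eqref{eq:split}, for each $z\in A$ there is an element $t_z$ of the normal
closure of $T$ such that the relation $c_z=zt_z^{-1}$ satisfies
$\partial c_z\in P$. Let $A'\subset Z$ consist of $A$ and the letters of $Z$
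that occur in the $c_z$. Choose a finite set $T_0\subset T$ whose normal
closure contains every $t_z$, and such that the normal closure of $S\cup T_0$
contains $A'$. This is possible because the letters of $Z$ are relations.
Finally, put
\[
B=\{s_X: s\in S\}\cup\{(c_z)_X: z\in A\}.
\]

Call a connection $\alpha$ on $\Omega$ over $X\sqcup Z$ \emph{admissible} if it
is flat on $T_0$ and $L_\alpha$ vanishes on the summand
$P_\Omega=\Z\Omega\otimes_\Lambda P$. Write
\[
\mu(\alpha)=\max_{z\in A'}\abs{z}_\alpha,\qquad
\kappa(\alpha)=\max_{b\in B}\abs{b}_\alpha,
\]
an empty maximum being $0$.

\begin{lemma}\label{lem:gap}
There are constants $C\ge1$ and $\varepsilon,\eta\in(0,1)$, independent of
$\Omega$ and $m$, such that every $\varepsilon$-small admissible connection
with $\mu(\alpha)\le\eta$ satisfies
\[
\mu(\alpha)\le2C\kappa(\alpha)\le\eta/2.
\]
\end{lemma}
\begin{proof}
Let $\alpha$ be admissible and $\varepsilon$-small. The constants $C_i$ below
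depend only on the choices just made. For $z\in A$ we have
$\alpha(\omega,c_z)=\alpha(\omega,z)$ and
$L_\alpha(\omega\otimes\partial c_z)=0$. So Lemma~\ref{lem:linear} gives
\[
\max_{z\in A}\abs{z}_\alpha\le\kappa+C_1(\varepsilon+\mu)\mu.
\]
Applying~\eqref{eq:collect} to the words in $S$ gives
\begin{equation}\label{eq:S}
\max_{s\in S}\abs{s}_\alpha\le\kappa+C_2\max_{z\in A}\abs{z}_\alpha.
\end{equation}
Each letter of $A'$ is a product of conjugates of elements of
$(S\cup T_0)^{\pm1}$, so $\mu\le C_3\max_{s\in S}\abs{s}_\alpha$. Together
these three inequalities yield
\[
\mu\le C(\kappa+\varepsilon\mu+\mu^2)
\]
for some $C\ge1$ independent of $\varepsilon$.

Let $\lambda\ge1$ bound the lengths of the words in $B$, and put $\eta=1/(4C)$
and $\varepsilon=\eta/(4C\lambda)$. If $\mu\le\eta$ then
$C(\varepsilon+\mu)\le1/2$, whence
$\mu\le2C\kappa\le2C\lambda\varepsilon=\eta/2$.
\end{proof}

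From now on $\varepsilon$ and $\eta$ have these values.

\subsection{A degree argument in a finite quotient}
In the next proposition the connection is not assumed to be flat on any
relation.

\begin{proposition}\label{prop:degree}
Let $\Omega$ be a finite quotient of $\Gamma$, and let $T_1$ be a finite set
with $T_0\subset T_1\subset T$. Every $\varepsilon$-small connection $\beta$ on
$\Omega$ over $X$ extends to an admissible connection $\alpha$ that is flat on
$T_1$ and has $\mu(\alpha)\le\eta$.
\end{proposition}
\begin{proof}
\emph{Step 1: a square system.} Let $Z_1\subset Z$ be a finite set containing
$A'$ and the letters of $Z$ that occur in $T_1$. We set $\alpha(\omega,z)=1$
for $z\notin Z_1$, and treat the remaining values as an unknown
$y\in\U(m)^{\Omega\times Z_1}$.

By~\eqref{eq:split}, a basis $p_1,\dots,p_k$ of $P_\Omega$ together with the
elements $\omega\otimes\partial t$, for $(\omega,t)\in\Omega\times T_1$, is a
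basis for a direct summand of $\Z^{(\Omega\times Z)}$. This summand lies in
$\Z^{\Omega\times Z_1}$, so we can complete its basis to a basis of
$\Z^{\Omega\times Z_1}$ by adding vectors $q_1,\dots,q_l$. Let $w_j$ be a word
in the coordinates of $y$ with exponent-sum vector $q_j$. Define
\begin{gather*}
\Phi_\beta:\U(m)^{\Omega\times Z_1}\to
\mathfrak u(m)^k\times\U(m)^{\Omega\times T_1}\times\U(m)^l,\\
\Phi_\beta(y)=\big((L_\alpha(p_i))_i,\ (\alpha(\omega,t))_{\omega,t},\
(w_j(y))_j\big).
\end{gather*}
This is a smooth map between oriented manifolds of the same dimension. Let
$o=(0,1,1)$, and let $W$ be the open set on which $\mu(\alpha)<\eta$. It
suffices to find a point of $\Phi_\beta^{-1}(o)$ in $W$.

\emph{Step 2: deforming the coefficients.} A point of $\Phi_\beta^{-1}(o)$
defines an admissible connection, so by Lemma~\ref{lem:gap} it cannot lie on
the boundary of $W$, where $\mu=\eta$. As $\overline W$ is compact, the degree
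$\deg(\Phi_\beta,W,o)$ is defined. Taking principal fractional powers of its
values joins $\beta$ to the constant connection $1$ through $\varepsilon$-small
connections, and Lemma~\ref{lem:gap} applies all along this path. Hence
$\deg(\Phi_\beta,W,o)=\deg(\Phi_1,W,o)$.

\emph{Step 3: diagonal solutions.} The point $y=1$ lies in $W$ and satisfies
$\Phi_1(y)=o$. The derivative of $\Phi_1$ there is a unimodular integer matrix
tensored with the identity of $\mathfrak u(m)$. So this solution is isolated
and contributes $\pm1$ to the degree.

We claim that it is the only solution in $W$ whose coordinates are all diagonal
matrices. Such a solution defines a homomorphism from $\Z^{\Omega\times Z_1}$
to the diagonal torus, which kills each $\omega\otimes\partial t$ with
$t\in T_1$ and each $q_j$. Since $\beta=1$ we have $\kappa=0$, so $\mu=0$ by
Lemma~\ref{lem:gap}. The homomorphism therefore also kills the $p_i$, which are
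supported on $\Omega\times A$. Thus it kills a basis, and $y=1$.

\emph{Step 4: the other solutions.} If $m=1$ there are none. Otherwise choose a
prime $p>m$, and let $\Z/p$ act on all coordinates by conjugation by a diagonal
matrix whose entries are distinct $p$th roots of unity. The map $\Phi_1$ is
equivariant, $W$ is invariant and $o$ is fixed. The action preserves
orientations because $\U(m)$ is connected, and it is free away from the
diagonal tuples.

The solutions in $W$ other than $y=1$ thus form a compact set on which $\Z/p$
acts freely. Choose an invariant open neighbourhood $V\subset W$ of this set on
which the action is free, and which $\Phi_1$ maps into an invariant exponential
chart centred at $o$. In this chart $\Phi_1|_V$ is a section, with compact zero
set, of a vector bundle over the manifold $V/(\Z/p)$. A compactly supported
perturbation makes the section transverse to zero without changing the degree.
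The zeros in $V$ then come in orbits of size $p$, on each of which the sign is
constant. Therefore $\deg(\Phi_1,W,o)\equiv\pm1\pmod p$.

In either case the degree is non-zero, so a solution exists.
\end{proof}

\subsection{Passing to the limit}
\begin{proof}[Proof of Theorem~\ref{th:rigid}]
Let $\beta$ be an $\varepsilon$-small connection on $\Gamma$ over $X$ that is
flat on $B$, and let $r$ be a relation over $X$. Choose a finite set $T_1$ with
$T_0\subset T_1\subset T$ such that $r$ lies in the normal closure of
$S\cup T_1$.

Exhaust $\Gamma$ by finite sets $E_1\subset E_2\subset\cdots$, and choose
finite quotients $\Omega_i$ into which they inject. Define $\beta_i$ on
$\Omega_i$ to agree with $\beta$ on $E_i\times X$ and to equal $1$ elsewhere.
Extend $\beta_i$ by Proposition~\ref{prop:degree}, always with the same set
$Z_1$, and pull the result back to $\Gamma$. Since $\U(m)$ is compact, a
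subsequence of these connections converges pointwise. The limit $\alpha$
extends $\beta$. It is admissible, is flat on $T_1$ and has
$\mu(\alpha)\le\eta$, because each of these properties is a family of closed
conditions, each involving finitely many values.

Now $\kappa(\alpha)=0$, so Lemma~\ref{lem:gap}, applied with $\Omega=\Gamma$,
gives $\mu(\alpha)=0$. By~\eqref{eq:S}, $\alpha$ is flat on $S$. It is
therefore flat on $r$, and so is $\beta$.
\end{proof}

\section{Proofs of Theorems~\ref{lth:converge}
and~\ref{lth:excess}}\label{sec:apps}
\subsection{Classifying spaces for the kernel}
\begin{theorem}\label{th:excess}
Suppose that $\pi_1(\Sigma)$ is perfect and has a non-trivial finite quotient.
Then $H$ has no presentation of finite excess. Consequently $\pi_2(L)$ is
infinitely generated for every $2$-complex $L$ with fundamental group $H$, and
every $\mathrm{K}(H,1)$ has infinitely many $3$-cells.
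\end{theorem}
\begin{proof}
The group $H$ is residually finite, and is of type $\FP_2$ by
Theorem~\ref{th:BB}. If it had a presentation of finite excess, then
Theorem~\ref{th:rigid} would contradict Proposition~\ref{prop:small}.

Every connected $2$-complex is homotopy equivalent to a presentation complex,
which gives the second assertion. For the third, note that the attaching maps
of the $3$-cells of a $\mathrm{K}(H,1)$ generate $\pi_2$ of its $2$-skeleton.
\end{proof}

\begin{remark}
The hypothesis that $\pi_1(\Sigma)$ is perfect cannot be omitted. If $\Sigma$
is a circle, then $\widetilde K/H$ is a $\mathrm{K}(H,1)$ with no $3$-cells.
\end{remark}

\begin{corollary}\label{cor:stable}
Suppose that $\Sigma$ is acyclic and $2$-dimensional and that $\pi_1(\Sigma)$
has a non-trivial finite quotient. Then $\Z$ has a resolution of length~$2$ by
finitely generated free $\Z H$-modules, but for no integer $s\ge0$ is
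$\mathrm{K}(H,1)\vee\bigvee_sS^2$ homotopy equivalent to a $2$-complex.
\end{corollary}
\begin{proof}
The resolution comes from Theorem~\ref{th:BB}. The wedge has fundamental group
$H$ and second homotopy module $(\Z H)^s$.
\end{proof}

\subsection{Convergent sequences}
\begin{theorem}\label{th:converge}
Suppose that $\pi_1(\Sigma)$ has a non-trivial finite quotient. If finite
presentations $\PP_n$ of the groups $\Gamma_n$ converge to a presentation of
$H$, then $\defic(\PP_n)\to\infty$.
\end{theorem}
\begin{proof}
If $H_1(\Sigma)\ne0$, choose a field $k$ with $b_1(\Sigma;k)\ne0$. Then
Lemma~\ref{lem:b2} gives
$\defic(\PP_n)\ge b_2(\Gamma_n;k)-b_1(\Gamma_n;k)\ge n-N$. This is the case
already treated in~\cite{BT}.

If $H_1(\Sigma)=0$ and the deficiency is bounded above along a subsequence,
then the limit has finite excess by Lemma~\ref{lem:limit}. This contradicts
Theorem~\ref{th:excess}.
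\end{proof}

\section{The full conjecture: theoretical limitations}\label{sec:limits}
\subsection{Separating the levels}
Let $Q=\pi_1(\Sigma,a)$, with no hypothesis on $Q$.

\begin{lemma}\label{lem:levels}
There are groups $\hat\Gamma_n$, with finite presentations whose numbers of
generators and relators do not depend on $n$, and homomorphisms
$\iota_j:Q\to\hat\Gamma_n$ for $j\in\Z$, such that:
\begin{enumerate}
\item $\iota_0$ is trivial and $\iota_{j+n}$ is conjugate to $\iota_j$;
\item $\Gamma_n$ is the quotient of $\hat\Gamma_n$ by the normal closure of the
subgroups $\iota_j(Q)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\hat H$ have generators $X$ and relators $x_{uv}x_{vu}$, together with
$\gamma^{[1]}$ and $\gamma^{[-1]}$ for each loop $\gamma$ around a $2$-simplex.
The three generators on such a loop commute in $\hat H$, so $\gamma^{[j]}=1$
for all $j$. Hence $\gamma\mapsto\gamma^{[j]}$ defines a homomorphism
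$\iota_j:Q\to\hat H$. By Theorem~\ref{th:DL}, killing the images of all the
$\iota_j$ gives $H$.

For each vertex $u$ choose an edge path $\gamma_u$ from $a$ to $u$, with
$\gamma_a$ trivial, and put $p_u=\gamma_u^{[n]}$. Form $\hat\Gamma_n$ from
$\hat H$ by killing the image under $\iota_n$ of a fixed finite generating set
of $Q$, and adjoining a generator $t$ with relations
\[
t^{-1}x_{uv}t=p_ux_{uv}p_u^{-1}.
\]
Since $p_u$ represents $a^{-n}u^n$, these relations describe the action of
$t=a^n$ on $H$, which gives (2). In $\hat\Gamma_n$ we have $p_ux_{uv}^n=p_v$,
so $t^{-1}x_{uv}^jt=p_ux_{uv}^{j+n}p_v^{-1}$. Multiplying around a loop at $a$
gives $t^{-1}\iota_j(q)t=\iota_{j+n}(q)$.
\end{proof}

\subsection{Killing numbers}
\begin{proposition}\label{prop:kill}
$\defic(\Gamma_n)\le w(Q^{*(n-1)})+O(1)$.
\end{proposition}
\begin{proof}
The maps $\iota_1,\dots,\iota_{n-1}$ combine to give a homomorphism
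$Q^{*(n-1)}\to\hat\Gamma_n$. Killing the image of a set of normal generators
gives $\Gamma_n$.
\end{proof}

The Bridson--Tweedale conjecture therefore implies that $w(Q^{*k})\to\infty$
for every non-trivial finitely presented group $Q$. For perfect $Q$ this is a
strong form of Wiegold's problem. L.~Chen and Y.~Lodha~\cite{CL} proved that
$w(Q*Q)\ge2$ when $Q$ is non-trivial and left-orderable, but we do not know of
a finitely presented perfect $Q$ for which $w(Q^{*k})$ has been shown to be
unbounded.

\subsection{Group rings}
A ring presentation expresses a ring as a free associative unital $\Z$-algebra
modulo the two-sided ideal generated by a set of relations. Deficiency and
convergence are defined as for groups. The product in~\eqref{eq:cascade} below
is a matrix version of a device of N.~Monod, N.~Ozawa and A.~Thom~\cite{MOT}.

\begin{theorem}\label{th:ring}
The least number of relations in a finite ring presentation of $\Z\Gamma_n$ is
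$n\,d(H_1(\Sigma))+O(1)$. If $\Sigma$ is $1$-acyclic, then the rings
$\Z\Gamma_n$ also have presentations of constant deficiency that converge to a
presentation of $\Z H$.
\end{theorem}
\begin{proof}
Put $d=d(H_1(\Sigma))$, and choose a prime field $k$ with $b_1(\Sigma;k)=d$. A
presentation of $\Z\Gamma_n$ expresses $k\Gamma_n$ as a free $k$-algebra modulo
an ideal $\mathfrak a$. If $\mathfrak m$ is the preimage of the augmentation
ideal, then Hopf's formula for algebras gives
\[
H_2(\Gamma_n;k)\cong(\mathfrak a\cap\mathfrak m^2)/
(\mathfrak m\mathfrak a+\mathfrak a\mathfrak m).
\]
The relations span
$\mathfrak a/(\mathfrak m\mathfrak a+\mathfrak a\mathfrak m)$, so by
Lemma~\ref{lem:b2} there are at least $nd$ of them.

For the upper bound, choose $d$ elements of $Q$ that generate $H_1(\Sigma)$.
The quotient $\bar Q$ of $Q$ by their normal closure is perfect, so the
augmentation ideal $I$ of $\Z\bar Q$ satisfies $I=I^2$. Let $g_1,\dots,g_s$
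generate $\bar Q$, and let $\xi$ be the column with entries $g_i-1$. These
entries generate $I$ as a left ideal, so there is an $s\times s$ matrix $U$
over $I$ with
\[
(1-U)\xi=0.
\]

The ring $\Z\hat\Gamma_n$ has a presentation with a bounded number of
generators and relations, in which we adjoin an inverse for each group
generator. Add $d(n-1)$ relations killing the images of our $d$ elements under
$\iota_1,\dots,\iota_{n-1}$. These maps now factor through $\bar Q$, and we
write $U_j$ and $\xi_j$ for the images of $U$ and $\xi$. Finally, add the $s^2$
relations
\begin{equation}\label{eq:cascade}
(1-U_{n-1})\cdots(1-U_2)(1-U_1)=1,
\end{equation}
which hold in $\Z\Gamma_n$. Applying both sides to $\xi_1$ shows that
$\xi_1=0$. So $\iota_1(Q)$ is killed and $U_1=0$. The same argument now gives
$\xi_2=0$, and so on. By Lemma~\ref{lem:levels}, the ring presented is
$\Z\Gamma_n$.

Now suppose that $d=0$. In place of~\eqref{eq:cascade}, for each $j$ with
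$-n/2<j\le n/2$ adjoin an $s\times s$ matrix $V_j$ of new generators and the
$s^2$ relations
\[
V_j(1-U_j)=1.
\]
These are equivalent to $\xi_j=0$ and $V_j=1$, so we again present
$\Z\Gamma_n$, and the deficiency does not depend on $n$. The entries of $U_j$
come from $\Z\hat H$ and can be written independently of $n$. These
presentations therefore converge to the presentation of $\Z H$ obtained from
that of $\Z\hat H$ by adjoining $V_j$ and its relations for every $j\in\Z$.
\end{proof}

\begin{remark}
In the last construction there are as many equations as unknowns, and their
linearization over $\Z H$ is invertible in the unknowns, yet they kill every
copy of $Q$. Theorem~\ref{th:excess} shows that no system of group equations
can imitate this when $Q$ has a non-trivial finite quotient, even with the help
of finitely many further relators. The difference lies in the compactness of
$\U(m)$: a solution of $V(1-U)=1$ can escape to infinity as $U$ is deformed.
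\end{remark}

\end{document}
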